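\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\lda}{\lambda}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{On finitely ramified fractals with absolutely continuous density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the integrated density of states of self-similar Laplacians on post-critically finite fractals in the arithmetic case. In the classical examples, other than the segment, it is a singular function. We show that this is not a general law. For a family of fractals modelled on Dhar's rectangular lattice, with spectral dimensions tending to $2$, it is locally bi-Lipschitz, and every gap between eigenvalues is comparable to the mean gap. As an application we solve, for this family, Sabot's problem of the almost sure spectral type: on almost every blow-up the spectrum is the whole half-line and is purely singular continuous.
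\end{abstract}

\section{Introduction}
We study the eigenvalue counting function $N(\lda)$ of the problem
\begin{equation}\label{problem}
-\Delta u=\lda u\ \text{ on }K\setminus V_0,\qquad u|_{V_0}=0.
\end{equation}
Here $K$ is a post-critically finite (p.c.f.) self-similar set with boundary $V_0$. The Laplacian is given by a regular harmonic structure with weights $r_i$ and a self-similar measure with weights $\mu_i$, see \cite{Ki}. We deal only with the \emph{arithmetic} case, in which the numbers $\ln(r_i\mu_i)$ are commensurable.

\begin{remark}
Since $V_0$ is finite, passing to the Neumann condition changes $N$ by a bounded quantity.
\end{remark}

Kigami and Lapidus \cite{KL} proved that
\[
N(\lda)=\lda^D\bigl(G(\ln\lda)+o(1)\bigr),\qquad\lda\to+\infty,
\]
with a periodic function $G$. They conjectured that $G$ is not constant if the spectral dimension $2D$ is not an integer. The non-decreasing function $\sigma(\lda)=\lda^DG(\ln\lda)$ is the \emph{integrated density of states}. For the unit segment with the Lebesgue measure, $\sigma(\lda)=\sqrt\lda/\pi$.

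On fractals the picture has been quite different. The measure $d\sigma$ is purely atomic for the Sierpi\'nski gasket \cite{Ra,FS} and for nested fractals \cite{Sa1}. It has atoms whenever localized eigenfunctions exist \cite{BK}. For fractals with spectral decimation its support is described by a Julia set, see \cite{HSTZ}. For Sturm--Liouville operators with Cantor type weights, $\sigma$ is purely singular. This was proved for even ladders by Vladimirov and Sheipak \cite{VS}, and for all arithmetic ladders with non-empty intermediate intervals by Rastegaev \cite{R}. This leads to the following question.

\begin{question}\label{Q1}
Can $\sigma$ be absolutely continuous in the arithmetic case if $K$ is not a segment?
\end{question}

We do not know of a formal conjecture on this point, but the rigorous results known to us all suggest a negative answer. Such an answer would prove the Kigami--Lapidus conjecture for every $K$ other than a segment. A hint in the opposite direction comes from physics: Schwalm and Moritz \cite{SM} reported continuous spectra for a family of lattices containing the modified rectangular lattice of Dhar \cite{Dh}.

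A related problem was posed by Sabot \cite[Introduction]{Sa2}, see also \cite{Sa3}.

\begin{question}\label{Q2}
What is the almost sure spectral type of the Laplacian on a random blow-up of $K$?
\end{question}

For nested fractals it is pure point \cite{Sa1}. Continuous spectra supported on Cantor sets occur in one-dimensional models \cite{Sa4,CT}. Absolutely continuous spectrum occurs on periodic arrangements of gaskets \cite{ST}, where it is due to translation invariance.

We answer Question \ref{Q1} affirmatively (Theorem \ref{main}), using higher-dimensional versions of Dhar's lattice, and we settle Question \ref{Q2} for these fractals (Theorem \ref{type}).

Our starting point is the main idea of \cite{R}: the counting function of the whole set, minus the counting functions of its parts, takes only two values, so the two spectra interlace. In \cite{R} the parts are coupled in rank one. Here they have $2^{d-1}$ common points, but the interlacing survives. In \cite{R} the two spectra approach each other, which makes $\sigma$ singular. We show that here they stay uniformly apart. The renormalization of boundary data that we use goes back to \cite{Ra,Sa2}.

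In Sect.~2 we define the fractals and state the main result. Sect.~3 contains the interlacing and other spectral facts. The main result is proved in Sect.~4, and blow-ups are treated in Sect.~5.

\section{Dhar type fractals. Statement of the main result}
Let $d\ge2$, $k=2^d$, $h=k/2$. Identify two sequences in $\{0,1\}^{\mathbb N}$ if both have their last $1$ at the same position $n>d$ and they differ only at the position $n-d$. The quotient $K$ is compact, metrizable and connected. With the maps $F_i(\omega)=i\omega$, $i=0,1$, it is a p.c.f. self-similar set. Its boundary $V_0$ consists of the sequences $v00\ldots$ with $v=(v_0,\dots,v_{d-1})\in\{0,1\}^d$, and we identify it with this cube. We have
\[
F_i(v_0,\dots,v_{d-2},0)=(i,v_0,\dots,v_{d-2}),\qquad F_0=F_1\ \text{ on }\{v_{d-1}=1\}.
\]
Thus two cubes are glued along a face, and the direction of gluing changes cyclically from one scale to the next. For $d=2$ this is the pattern of Dhar's lattice.

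For $j=\sum_{i<d}j_i2^i$ put $\chi_j(v)=(-1)^{\sum j_iv_i}$, and expand functions on $V_0$ as $f=\sum\hat f(j)\chi_j$. Indices are taken modulo $k$. Define the maps $\R$ and $\A$ by
\[
(\R x)_{2j}=\frac{2x_jx_{j+h}}{x_j+x_{j+h}},\qquad
(\R x)_{2j+1}=(\A x)_{2j}=(\A x)_{2j+1}=\frac{x_j+x_{j+h}}2 .
\]
The harmonic mean of two zeros is taken to be zero. We call $\{j,j+h\}$ a \emph{pair} and $2j$, $2j+1$ its \emph{children}. Under $\R$ the product of the children equals the product of the pair. On $\mathbb R^k$, $\|\cdot\|$ is the Euclidean norm. Every entry of $\A^dx$ equals the mean of $x$, and
\begin{equation}\label{avg}
\|\A^ix\|\le2^{-i/2}\|x\|_1,\qquad 0\le i\le d.
\end{equation}

Put $\E_a(f)=\sum a_j\hat f(j)^2$. This form is Markov if and only if $a_j=\sum_vc_v(1-\chi_j(v))$ with $c_v\ge0$. In particular, $a_0=0$.

\begin{lemma}
There is a Markov form $\E_a$ with $a_j>0$ for $j\ne0$ that defines a harmonic structure on $K$ with $r_0=r_1=r:=2^{-1/(k-1)}$. It satisfies $\R a=ra$.
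\end{lemma}
\begin{proof}
For $f$ on $V_1=F_0(V_0)\cup F_1(V_0)$ write $f\circ F_i=f_++(-1)^if_-$. Given $f|_{V_0}$, the only constraints are
\[
\hat f_+(j)+\hat f_+(j+h)=\hat f(2j),\qquad \hat f_-(j)=\hat f_-(j+h)=\tfrac12\hat f(2j+1),\qquad j<h.
\]
Minimizing $2\E_a(f_+)+2\E_a(f_-)$, we find that the trace of $\sum_i\E_a(f\circ F_i)$ on $V_0$ is $\E_{\R a}$. So $\R$ maps the cone of non-zero Markov vectors continuously into itself. Brouwer's theorem gives $a$ in this cone with $\R a=ra$ for some $r>0$.

The set $Z=\{j:a_j=0\}$ is a group under bitwise addition, and $j\in Z$ implies $2j\in Z$. If $Z\neq\{0\}$, doubling gives $h\in Z$. Then $1\in Z$, so $Z$ contains all powers of two and $a=0$, a contradiction. Finally, $\prod_{j\ne0}(\R a)_j=\frac12\prod_{j\ne0}a_j$, so $r^{k-1}=\frac12$.
\end{proof}

By \cite[Chapter 3]{Ki} there is a resistance form $(\E,\F)$, $\F\subset C(K)$, with trace $\E_a$ on $V_0$ and with $\E(u)=r^{-1}\sum_i\E(u\circ F_i)$. Let $\mu$ be the self-similar measure with weights $(\frac12,\frac12)$. The problem \eqref{problem} corresponds to the form $\E$ on $\F_0=\{u\in\F:u|_{V_0}=0\}$ in $L_2(\mu)$. Its spectrum is discrete, $0<\lda_1\le\lda_2\le\dots$, and $N(\lda)=\#\{n\geq1:\lda_n<\lda\}$. We have
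\[
\sigma(\lda)=\lim_{n\to\infty}2^{-n}N(\gamma^n\lda),\qquad\gamma:=\frac2r=2^{k/(k-1)},\qquad D=1-\frac1k .
\]

\begin{theorem}\label{main}
There is $d_0$ such that for every $d\ge d_0$ the function $\sigma$ is locally absolutely continuous. Moreover, with some $C=C(d)$,
\[
C^{-1}\le\frac{\lda\sigma'(\lda)}{\sigma(\lda)}\le C\quad\text{for a.e. }\lda>0,\qquad
\frac{C^{-1}}n\le\ln\lda_{n+1}-\ln\lda_n\le\frac Cn\quad\text{for all }n\ge1 .
\]
\end{theorem}

\begin{remark}
We do not compute $d_0$, and the case $d=2$ is not covered. The theorem does not assert that $G$ is constant. It shows that the Kigami--Lapidus conjecture cannot be proved in general by establishing the singularity of $\sigma$.
\end{remark}

\section{Auxiliary facts about the eigenvalues}
If $\lda$ is not an eigenvalue, let $u_j^\lda\in\F$ be the function equal to $\chi_j$ on $V_0$ such that $\E(u_j^\lda,g)=\lda(u_j^\lda,g)$ for all $g\in\F_0$. Flipping any of the first $d$ letters of a sequence only permutes the cells of level $d$, so it preserves $\E$ and $\mu$. On $V_0$ these flips act as translations. Hence the $u_j^\lda$ are mutually orthogonal, both for $\E$ and in $L_2(\mu)$.

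Put $\Lambda_j(\lda)=\E(u_j^\lda)-\lda\|u_j^\lda\|^2$. If $c_{jm}$ are the coefficients of $u_j^0$ in an orthonormal basis of eigenfunctions, then
\begin{equation}\label{rep}
\Lambda_j(\lda)=a_j-\sum_m\frac{c_{jm}^2\lda\lda_m}{\lda_m-\lda},\qquad
-\Lambda_j'(\lda)=\|u_j^\lda\|^2=\sum_m\frac{c_{jm}^2\lda_m^2}{(\lda_m-\lda)^2}.
\end{equation}
Note that $u_0^0=1$, so $\sum_mc_{0m}^2=1$.

\begin{lemma}
We have $\Lambda(\gamma\lda)=r^{-1}\R\Lambda(\lda)$ and, for $j<h$,
\begin{equation}\label{restr}
u_{2j}^{\gamma\lda}\circ F_i=\frac{\Lambda_{j+h}(\lda)u_j^\lda+\Lambda_j(\lda)u_{j+h}^\lda}{\Lambda_j(\lda)+\Lambda_{j+h}(\lda)},\qquad
u_{2j+1}^{\gamma\lda}\circ F_i=(-1)^i\,\frac{u_j^\lda+u_{j+h}^\lda}2 .
\end{equation}
Moreover,
\begin{equation}\label{prod}
\prod_j\Lambda_j(\lda)=-a_*\lda,\qquad a_*:=\prod_{j\ne0}a_j .
\end{equation}
\end{lemma}
\begin{proof}
We have $\E(u)-\gamma\lda\|u\|^2=r^{-1}\sum_i\bigl(\E(u\circ F_i)-\lda\|u\circ F_i\|^2\bigr)$. For $\lda<0$ the first two claims follow from the minimization in the proof of Lemma 1, and for other $\lda$ by analytic continuation. The product $\Pi$ in \eqref{prod} therefore satisfies $\Pi(\gamma\lda)=r^{-k}\Pi(\lda)=\gamma\Pi(\lda)$. Being analytic at $0$, it is linear. It remains to note that $\Lambda_0'(0)=-1$.
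\end{proof}

The next theorem is our counterpart of \cite[Theorem 3]{R}. The relation $\lda_{2n}=\gamma\lda_n$ is known as spectral periodicity \cite{VS}. We put $\lda_0=0$.

\begin{theorem}\label{inter}
The eigenvalues are simple, and $\lda_{2n}=\gamma\lda_n$. On $(\lda_n,\lda_{n+1})$ the function $\Lambda_n$ decreases from $0$ to $-\infty$, and the other $\Lambda_j$ are positive. The sum $\Lambda_n+\Lambda_{n+h}$ vanishes there exactly at $\lda_{2n+1}/\gamma$.
\end{theorem}
\begin{proof}
Let $z_1<z_2<\dots$ be the positive zeros and poles of the functions $\Lambda_j$, and let $z_0=0$. There is at least one such point, since $\Lambda_0$ has a pole. By \eqref{rep} all zeros and poles are simple. A function becomes negative at a zero and stops being negative at a pole. By \eqref{prod}, at each $z_n$, $n\ge1$, there are as many zeros as poles. So the number of negative functions is constant, and near $0$ it equals one. Hence on $(z_n,z_{n+1})$ exactly one function $\Lambda_{\nu(n)}$ is negative, and it decreases from $0$ to $-\infty$.

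The sum $\Lambda_{\nu(n)}+\Lambda_{\nu(n)+h}$ has exactly one zero $z$ in this interval. By Lemma 2, the negative index is $2\nu(n)$ on $(\gamma z_n,\gamma z)$ and $2\nu(n)+1$ on $(\gamma z,\gamma z_{n+1})$, and $\gamma z_{n+1}$ is a pole. By induction the sequence $z_n$ is infinite, $z_{2n}=\gamma z_n$, $z_{2n+1}=\gamma z$ and $\nu(n)\equiv n$.

It remains to show that $z_n=\lda_n$. Let $\lda$ not be an eigenvalue, and for $j<h$ define $g_j\in\F_0$ by $g_j\circ F_0=g_j\circ F_1=u_j^\lda-u_{j+h}^\lda$. The space $\F_0$ is the direct sum of $\{u:u|_{V_1}=0\}$ and the lines $\mathbb Rg_j$. This sum is orthogonal for the form $\E-\gamma\lda\|\cdot\|^2$. Counting negative squares, we get
\[
N(\gamma\lda)-2N(\lda)=\#\{j<h:\Lambda_j(\lda)+\Lambda_{j+h}(\lda)<0\}\in\{0,1\}.
\]
The counting function of $\{z_n\}_{n\ge1}$ satisfies the same relation outside a countable set. Both functions vanish near $0$, so they coincide.
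\end{proof}

Put $X(\lda)=(a_*\lda)^{-1/k}\Lambda(\lda)$. Then $X(\gamma\lda)=\R X(\lda)$ and $\prod_jX_j=-1$. These equations also have an elementary solution with equally spaced poles. Let
\[
Y_j(t)=\frac{\sin\alpha(j-t)}{\sin\alpha(j+1-t)},\qquad\alpha=\frac\pi k,\quad t\notin\mathbb Z .
\]
We have $Y_j=\cos\alpha-\sin\alpha\cot\alpha(j+1-t)$ and $1/Y_j=\cos\alpha+\sin\alpha\cot\alpha(j-t)$. Since $\cot\beta+\cot(\beta+\frac\pi2)=2\cot2\beta$, it follows that
\begin{equation}\label{model}
\R Y(t)=Y(2t),\qquad\prod_jY_j=-1,\qquad Y_j'(t)=-\frac{\alpha\sin\alpha}{\sin^2\alpha(j+1-t)} .
\end{equation}
On $(n,n+1)$ the function $Y_n$ decreases from $0$ to $-\infty$, and the other $Y_j$ are positive.

From now on $d\ge9$. Let $\nu=\lfloor t\rfloor$, $\tau=\dist(t,\mathbb Z)$, and call $o(j)=\dist(j-\nu,k\mathbb Z)$ the \emph{offset} of $j$. Directly from the definition, $|\ln Y_{\nu+h}|\le\frac12$ and, with an absolute constant $C$,
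\begin{equation}\label{Ybound}
\begin{gathered}
|\ln Y_j|\le\frac C{o(j)}\ \text{ if }o(j)\ge2,\qquad
|\ln Y_j|\le\ln\frac1\tau+C\ \text{ if }o(j)=1,\\
\ln\frac1\tau-C\le\bigl|\ln|Y_\nu|\bigr|\le\ln\frac1\tau+C .
\end{gathered}
\end{equation}
Logarithms and quotients of vectors are understood entrywise.

\begin{lemma}\label{init}
If $\gamma^{-2}\lda_1\le\lda\le\gamma^{-1}\lda_1$ and $\frac14\le t\le\frac12$, then $\|\ln(X(\lda)/Y(t))\|\le R_0$, where $R_0$ is an absolute constant.
\end{lemma}
\begin{proof}
By \eqref{Ybound}, $\|\ln|Y(t)|\|\le C$. The vector $\ln|X|$ is the orthogonal projection of $\ln|\Lambda|$ onto the vectors with zero sum, so it suffices to bound $\|\ln|\Lambda(\lda)|\|$. Multiplying $\E$ by a constant, we may assume that the mean of $a$ is $r^d$.

Write $ra=\R a=\A a-b$. Then $b\ge0$ and $\|b\|_1=(1-r)kr^d\le r^d$. Iterating, we get
\[
r^d(\mathbf 1-a)=\sum_{i<d}r^{d-1-i}\A^ib .
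\]
So $a_j\le1$, and $\|\mathbf 1-a\|\le4$ by \eqref{avg}. In particular, at most $64$ entries are below $\frac12$.

For $2\le j<k$ the number $ra_j$ is a mean of two entries with non-zero indices. As $r<1$, this gives $\min_{j\ne0}a_j=a_1=a_h/(2r)$. Further, $r^{d-1}a_h$ is the harmonic mean of the $h$ odd entries, so
\[
\frac1{a_h}\le2+\frac{64}h\cdot\frac2{a_h}.
\]
Since $h\ge256$, we obtain $a_h\ge\frac14$. Hence $a_j\ge\frac18$ for $j\ne0$, and $\sum_{j\ne0}\ln^2a_j\le C$.

For $0<\lda\le\lda_1/\gamma$, \eqref{rep} gives $1\le|\Lambda_0(\lda)|/\lda\le2$. By \eqref{prod}, the non-negative numbers $\ln(a_j/\Lambda_j(\lda))$, $j\ne0$, then have sum at most $\ln2$. Finally, $|\Lambda_0|=\Lambda_h$ at $\lda_1/\gamma$, so $\ln|\Lambda_0|$ is bounded on the given segment as well.
\end{proof}

\section{Proof of the main result}
For $\lda\in(\lda_n,\lda_{n+1})$ define $\varphi(\lda)\in(n,n+1)$ by $Y_n(\varphi(\lda))=X_n(\lda)$, and put $\varphi(\lda_n)=n$. The function $\varphi$ is continuous, and smooth between the eigenvalues. We shall show that $\lda\varphi'/\varphi$ is bounded above and below. To this end we compare two orbits of $\R$.

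Let $\lda>\lda_1$ not be an eigenvalue, and define $M\ge2$ by $2^{M-2}<\varphi(\lda)<2^{M-1}$. For $0\le n\le M$ put
\[
t_n=2^{n-M}\varphi(\lda),\quad\tau_n=\dist(t_n,\mathbb Z),\quad x^n=X(\gamma^{n-M}\lda),\quad y^n=Y(t_n).
\]
By Theorem \ref{inter}, both $x^n$ and $y^n$ have their only negative entry at $\nu_n=\lfloor t_n\rfloor$. Put
\[
\delta^n=\ln(x^n/y^n),\qquad w_n=\delta^n_{\nu_n},\qquad v_n=\delta^n_{\nu_n+h}.
\]
Then $\sum_j\delta_j^n=0$, $w_M=0$, and $\|\delta^0\|\le R_0$ by Lemma \ref{init}. At time $n$ we call the pair $\{\nu_n,\nu_n+h\}$ \emph{special} and the other pairs \emph{regular}.

For a regular pair, the mean value theorem in logarithmic coordinates gives
\begin{equation}\label{reg}
\delta^{n+1}_{2j+1}=p\,\delta^n_j+(1-p)\delta^n_{j+h},\qquad
\delta^{n+1}_{2j}=(1-p)\delta^n_j+p\,\delta^n_{j+h}.
\end{equation}
Here $p=p_{n,j}$ lies between $p^x=x^n_j/(x^n_j+x^n_{j+h})$ and the analogous number $p^y$.

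Let the special pair have entries $-A<0<B$, and let $-A'$ be its negative child. Then $1/A=2/A'+1/B$ if $\nu_{n+1}$ is even, and $A=2A'+B$ if it is odd. In both cases $\ln A$ is a function of $(\ln A',\ln B)\in\mathbb R^2$ with gradient $(1-\theta,\theta)$, where
\begin{equation}\label{theta}
\theta=\min\Bigl(\frac AB,\frac BA\Bigr),\qquad\frac\theta{1-\theta}=\frac{A'}{2B}\ \text{ or }\ \frac B{2A'}\ \text{ respectively}.
\end{equation}
Hence, with some $\theta_n$ between the values $\theta^x_n$ and $\theta_n^y$ for the two orbits,
\begin{equation}\label{spec}
w_n=(1-\theta_n)w_{n+1}+\theta_nv_n .
\end{equation}
At the positive child of the special pair, $\delta^{n+1}$ equals $v_n+w_n-w_{n+1}=v_n+\theta_n(v_n-w_{n+1})$.

Thus regular pairs are averaged forward in time, and the negative entry is averaged backward. For $n<M$ we measure the resulting dissipation by
\[
\D_n=\sum_{\text{regular pairs}}2p(1-p)(\delta^n_j-\delta^n_{j+h})^2+\theta_n(v_n^2+w_{n+1}^2).
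\]

\begin{lemma}\label{energy}
For $0\le m\le n\le M$,
\[
\|\delta^n\|^2+\sum_{m\le i<n}\D_i\le\|\delta^m\|^2+10\sum_{m\le i<M}\theta_iv_i^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{spec} and convexity, $\theta_iw_{i+1}^2\le\theta_iv_i^2+w_{i+1}^2-w_i^2$. As $w_M=0$, this gives $w_n^2\le\sum_{n\le i<M}\theta_iv_i^2$.

Let $E_i=\|\delta^i\|^2-w_i^2$. In passing to $E_{i+1}$, the regular pairs lose exactly the first sum in $\D_i$. The special pair adds
\[
\bigl(v_i+\theta_i(v_i-w_{i+1})\bigr)^2-v_i^2\le\theta_i(5v_i^2+3w_{i+1}^2).
\]
Therefore
\[
E_{i+1}-E_i+\D_i\le\theta_i(6v_i^2+4w_{i+1}^2)\le10\theta_iv_i^2+4(w_{i+1}^2-w_i^2).
\]
Sum over $m\le i<n$, add $w_n^2$, and use the bound for $w_n^2$.
\end{proof}

The entry $v_n$ lies as far as possible from the negative entry. For large $d$ this makes it small.

\begin{lemma}\label{partner}
{\rm(a)} $\sum_{n<\min(d,M)}v_n^2\le C_0$, where $C_0$ is an absolute constant.

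{\rm(b)} For every $R$ there are $d(R)$ and $C(R)$ with the following property. If $d\ge d(R)$ and $\|\delta^n\|\le R$ for all $n<M$, then
\begin{align}
\tau_n\|\delta^n\|^2&\le C(R)\,d\sum_{i=1}^d\D_{n-i},&& d\le n\le M,\label{poinc}\\
\theta_nv_n^2&\le\frac1{20d}\sum_{i=1}^d\D_{n-i},&& d\le n<M.\label{gain}
\end{align}
\end{lemma}
\begin{proof}
Fix $n$. For $0\le i\le\min(n,d-1)$, the ancestors of the index $\nu_n+h$ at time $n-i$ form the set
\[
\B_i=\nu_{n-i}+\{\text{odd multiples of }2^{d-1-i}\}.
\]
For $i\ge1$ it is a union of regular pairs, each having exactly one child in $\B_{i-1}$. For $i\le d-2$ all its offsets are at least $2$. Put $S_i=\sum_{j\in\B_i}(\delta_j^{n-i})^2$, so that $S_0=v_n^2$. By \eqref{reg} and the Cauchy inequality,
\begin{equation}\label{anc}
S_{i-1}\le S_i\cdot\max_{\text{pairs in }\B_i}\bigl(1-2p(1-p)\bigr).
\end{equation}

(a) If $n<d$, the values of $\delta$ at all ancestors are convex combinations of the entries of $\delta^0$, so they are bounded by $R_0$. By \eqref{Ybound}, the factor in \eqref{anc} is at most $1-c_0$ for $i\le d-2$, with an absolute $c_0>0$. Thus $v_n^2\le(1-c_0)^{n-1}R_0^2$.

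(b) In this part $C$ and $c$ are positive constants depending only on $R$. By \eqref{Ybound} and \eqref{theta}, at each time $n<M$:
\begin{itemize}
\item $c\tau_n\le\theta_n,\theta_n^x,\theta_n^y\le C\tau_n$;
\item $p(1-p)\ge c\tau_n$ for all regular pairs, and $p(1-p)\ge c$ if both offsets are at least $2$;
\item $|p-\frac12|\le C\bigl(o(j)^{-1}+o(j+h)^{-1}+|\delta^n_j|+|\delta^n_{j+h}|\bigr)$, whence $\sum(p-\frac12)^2\le C$.
\end{itemize}
Let $e^n=\delta^{n+1}-\A\delta^n$. Its entries are $\pm(p-\frac12)(\delta^n_j-\delta^n_{j+h})$ at the children of a regular pair, and $\pm\frac12(1+\theta_n)(v_n-w_{n+1})$ at the children of the special pair. The Cauchy inequality gives $\tau_n\|e^n\|_1^2\le C\D_n$. Since $\tau_n\le2^i\tau_{n-i}$, it follows that
\begin{equation}\label{e}
\tau_n^{1/2}\|e^{n-i}\|_1\le C2^{i/2}\D_{n-i}^{1/2}.
\end{equation}
For $n\ge d$ we have $\A^d\delta^{n-d}=0$, so $\delta^n=\sum_{i=1}^d\A^{i-1}e^{n-i}$. Now \eqref{poinc} follows from \eqref{avg} and \eqref{e}.

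The same formula gives
\[
v_n=\sum_{i=1}^d2^{1-i}\sum_{j\in\B_{i-1}}e_j^{n-i}.
\]
For $i>d/2$, by \eqref{e}, the $i$-th term is at most $C2^{-d/4}(\D_{n-i}/\tau_n)^{1/2}$ in modulus. For $i\le d/2$, \eqref{anc} gives $S_i\le(1-c)^{d-2-i}R^2$. Hence, summing over the pairs in $\B_i$,
\[
\sum(p-\tfrac12)^2\le C(4^{i-d}+S_i)\le Ce^{-cd}.
\]
For these pairs $p(1-p)\ge c$, so the $i$-th term is at most $Ce^{-cd}\D_{n-i}^{1/2}$ in modulus. Altogether $\theta_nv_n^2\le Cde^{-cd}\sum_{i=1}^d\D_{n-i}$, which implies \eqref{gain} for large $d$.
\end{proof}

Call a time $i$ \emph{active} if $\tau_i\ge\frac14$, and let $\act(n)$ be the number of active times $i<n$. The time $0$ is active.

\begin{theorem}\label{stab}
There are absolute constants $d_0$ and $R_1$ such that for $d\ge d_0$, all $\lda$ as above and all $n\le M$,
\[
\|\delta^n\|\le R_1,\qquad \tau_n\|\delta^n\|^2+\sum_{n\le i<M}\D_i\le C\varrho^{\act(n)}.
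\]
Here $C$ and $\varrho<1$ depend only on $d$.
\end{theorem}
\begin{proof}
Put $R_1^2=2R_0^2+20C_0$, $R=3R_1+2$ and $d_0=\max(9,d(R))$.

\emph{Step 1.} Suppose that $M\le d$, or that $\|\delta^n\|\le R$ for all $n<M$. Let $V=\sum_{n<M}\theta_nv_n^2$. By Lemmas \ref{partner} and \ref{energy},
\[
V\le C_0+\frac1{20}\sum_n\D_n\le C_0+\frac{R_0^2+10V}{20}.
\]
Thus $R_0^2+10V\le R_1^2$. Lemma \ref{energy} now gives $\sum_n\D_n\le R_1^2$ and $\|\delta^n\|\le R_1$ for all $n\le M$.

\emph{Step 2.} We verify the assumption of Step 1 by induction on $M$. Let $M>d$, and let $\tilde t_n$, $\tilde\delta^n$, $n\le M-1$, be the quantities constructed from $\lda/\gamma$. They involve the same vectors $x^n$, and $\|\tilde\delta^n\|\le R_1$ by the induction hypothesis. Put
\[
\zeta^n=\delta^n-\tilde\delta^n=\ln\bigl(Y(\tilde t_n)/Y(t_n)\bigr).
\]
By \eqref{model}, all entries of $\zeta^n$ with $j\ne\nu_n$ have the same sign, and their sum is $-\zeta^n_{\nu_n}$. Hence $\|\zeta^n\|\le2|\zeta^n_{\nu_n}|$. The relation \eqref{spec}, applied to the orbits $Y(\tilde t_n)$ and $Y(t_n)$, then shows that $|\zeta^n_{\nu_n}|$ is non-decreasing in $n$. For $n=M-1$ it equals $|w_{M-1}|$, because $\tilde w_{M-1}=0$. Moreover,
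\[
|w_{M-1}|\le|v_{M-1}|\le|\tilde v_{M-1}|+1\le R_1+1.
\]
So $\|\delta^n\|\le3R_1+2$ for all $n<M$.

\emph{Step 3.} Let $U_m=\sum_{m\le i<M}\D_i$. For $m\ge d$, Lemma \ref{energy} and \eqref{gain} give $U_m\le\|\delta^m\|^2+\frac12U_{m-d}$. If $m$ is active, \eqref{poinc} gives $\|\delta^m\|^2\le C(U_{m-d}-U_m)$, whence
\[
U_m\le\frac{C+1/2}{C+1}\,U_{m-d}.
\]
Applying this at every $d$-th active time, we get $U_n\le C\varrho^{\act(n)}$. The bound for $\tau_n\|\delta^n\|^2$ follows from \eqref{poinc} if $n\ge d$, and is trivial otherwise.
\end{proof}

From now on $d\ge d_0$ is fixed, and constants may depend on $d$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: tangent vectors.} For $j\ne\nu_n$ put
\[
\xi_j^n=-\lda\,\partial_\lda\ln X_j(\gamma^{n-M}\lda),\qquad\eta^n_j=-t_n(\ln Y_j)'(t_n).
\]
These numbers are positive by \eqref{rep} and \eqref{model}. Let $s_n=\|\xi^n\|_1$ and $s_n^*=\|\eta^n\|_1$. Since the products of all entries are constant, $s_n$ and $s_n^*$ are the corresponding logarithmic derivatives of $|X_{\nu_n}|$ and $|Y_{\nu_n}|$. By the definition of $\varphi$,
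\[
\frac{\lda\varphi'(\lda)}{\varphi(\lda)}=\frac{s_M}{s_M^*}.
\]
By compactness, $s_0$ and $s_0^*$ lie between two positive constants.

Let $b=\nu_n+h$, let $b'$ be the index of the positive child of the special pair, and let $\mathbf e_j$ be the coordinate vectors. The infinitesimal form of \eqref{reg} and \eqref{spec} is $\xi^{n+1}=J_n\xi^n$, where
\[
J_n\xi=P_n\xi+q_n\Bigl(\xi_b+\sum_j\xi_j\Bigr)\mathbf e_{b'},\qquad q_n=\frac{\theta^x_n}{1-\theta^x_n}.
\]
The doubly stochastic matrix $P_n$ acts on regular pairs by \eqref{reg} with $p=p^x$, and it sends $\mathbf e_b$ to $\mathbf e_{b'}$. Likewise $\eta^{n+1}=J_n^*\eta^n$, where $P_n^*$ and $q_n^*$ are computed from $y^n$.

\emph{Step 2: comparison in one step.} Put $g^M=\mathbf 1$ and
\[
g^n=(J_n^*)^Tg^{n+1}=(P_n^*)^Tg^{n+1}+q_n^*g^{n+1}_{b'}(\mathbf 1+\mathbf e_b).
\]
By backward induction, $0<\max g^n\le2\min g^n$. Let $Z_n=\langle g^n,\xi^n\rangle$. Then $Z_M=s_M$, while $Z_0$ is comparable to $\langle g^0,\eta^0\rangle=s_M^*$. So it suffices to bound $\sum_n|\ln(Z_{n+1}/Z_n)|$.

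We have $Z_{n+1}=\langle g^{n+1},J_n\xi^n\rangle$ and $Z_n=\langle g^{n+1},J_n^*\xi^n\rangle$. By \eqref{theta}, $|\ln(q_n/q_n^*)|=|v_n-w_{n+1}|\le2R_1$. For each regular pair the values of $p(1-p)$ at $p$, $p^x$ and $p^y$ are comparable, and $|p^x-p^y|\le Cp(1-p)|\delta^n_j-\delta^n_{j+h}|$. With $\pi^n=\xi^n/s_n$ we obtain
\begin{align*}
\Bigl|\ln\frac{Z_{n+1}}{Z_n}\Bigr|&\le C\,\frac{\|(J_n-J_n^*)\pi^n\|_1}{1+q_n}\\
&\le C\sum_{\text{regular pairs}}p(1-p)|\delta^n_j-\delta^n_{j+h}|\,|\pi^n_j-\pi^n_{j+h}|+C\theta_n|v_n-w_{n+1}|\\
&\le C\D_n^{1/2}(\Gamma_n+\tau_n)^{1/2},
\end{align*}
where
\[
\Gamma_n=\sum_{\text{regular pairs}}2p^x(1-p^x)(\pi^n_j-\pi^n_{j+h})^2=\|\pi^n\|^2-\|P_n\pi^n\|^2 .
\]

\emph{Step 3: summation.} The vector $\pi^{n+1}$ is a convex combination of $P_n\pi^n$ and $\mathbf e_{b'}$, and the weight of the latter is at most $2\theta_n^x$. Hence
\[
\Gamma_n\le\|\pi^n\|^2-\|\pi^{n+1}\|^2+C\tau_n.
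\]
Split $\{0,\dots,M-1\}$ into blocks, each consisting of an active time and the inactive times that follow it. After an inactive time $\tau$ doubles, so the sum of $\tau_n$ over a block is at most $1$. Therefore the sum of $\Gamma_n+\tau_n$ over a block is at most $C$. By Theorem \ref{stab}, the sum of $\D_n$ over the $l$-th block is at most $C\varrho^l$. The Cauchy inequality on each block gives
\[
\sum_{n<M}\Bigl|\ln\frac{Z_{n+1}}{Z_n}\Bigr|\le C\sum_{l\ge0}\varrho^{l/2}\le C .
\]

Thus $\ln\varphi$ is an increasing bi-Lipschitz function of $\ln\lda$ on $[\lda_1,\infty)$. Since $\varphi(\lda_n)=n$, the estimate for the eigenvalues follows. Since $|\varphi-N|\le1$, we have $\sigma(\lda)=\lim2^{-i}\varphi(\gamma^i\lda)$. So $\ln\sigma$ is a bi-Lipschitz function of $\ln\lda$ on $(0,\infty)$, with the same constants.
\end{proof}

\section{Spectral type of random blow-ups}
Let $\omega_1,\omega_2,\dots$ be independent and uniform in $\{0,1\}$. Let $K_n$ be a copy of $K$ with the measure $2^n\mu$ and the form $r^n\E$, and embed $K_{n-1}$ in $K_n$ by $F_{\omega_n}$. The union of the $K_n$ is the \emph{random blow-up} \cite{Sa3}. Its Laplacian $H_\omega\geq0$ is defined by closing the form on $\bigcup_n\F_0(K_n)$. By monotone convergence of forms, its resolvent is the strong limit of the resolvents of the Dirichlet Laplacians on $K_n$. The latter have eigenvalues $\gamma^{-n}\lda_m$.

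\begin{theorem}\label{type}
Let $d\ge d_0$. Almost surely, the spectrum of $H_\omega$ is $[0,\infty)$ and is purely singular continuous.
\end{theorem}

The proof uses products of restriction matrices, as in Kusuoka's work on energy measures \cite{Ku}. Let $W(\lda)\subset L_2(\mu)$ be the span of the $u_j^\lda$, with the orthonormal basis $u_j^\lda/\|u_j^\lda\|$. Let $Q_i(\lda):W(\gamma\lda)\to W(\lda)$ be the map $u\mapsto u\circ F_i$. Then
\begin{equation}\label{iso}
\|Q_0u\|^2+\|Q_1u\|^2=2\|u\|^2 .
\end{equation}
With $\beta_j=\alpha(j-t)$ and $j<h$, define the matrices $T_i(t)$ by
\begin{align*}
(T_i(t)\psi)_j&=\psi_{2j}\cos\beta_j+(-1)^i\psi_{2j+1}\cos\beta_{j+1},\\
(T_i(t)\psi)_{j+h}&=\psi_{2j}\sin\beta_j+(-1)^i\psi_{2j+1}\sin\beta_{j+1}.
\end{align*}
They are invertible and satisfy \eqref{iso}, because
\begin{equation}\label{norm}
\|T_i(t)\psi\|^2=\|\psi\|^2+(-1)^i\,2\cos\alpha\sum_{j<h}\psi_{2j}\psi_{2j+1}.
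\end{equation}

Call $\lda>0$ \emph{generic} if the sequence $2^n\sigma(\lda)$ is dense modulo $k$. By Theorem \ref{main}, the non-generic $\lda$ form a null set both for $d\lda$ and for $d\sigma$.

\begin{lemma}\label{conv}
Let $\lda$ be generic and $0<t\le\frac12$. If $2^n\sigma(\lda)\bmod k$ tends to $t$ from the left along a subsequence, then $Q_i(\gamma^n\lda)\to T_i(t)$ along it.
\end{lemma}
\begin{proof}
Let $\ch(m)$ be the number of changes between adjacent binary digits of $m$. For $z\in(\lda_m,\lda_{m+1})$, $m\ge1$, we claim that
\begin{equation}\label{close}
\dist(\sigma(z),\mathbb Z)\,\bigl\|\ln\bigl(X(z)/Y(\sigma(z))\bigr)\bigr\|^2\le C\varrho^{\ch(m)}.
\end{equation}
By continuity we may assume that $\sigma(z)$ is not a dyadic rational. Apply Theorem \ref{stab} to $\gamma^iz$ at the time $n=M-i$. A time $l$ is active if the first two fractional digits of $t_l$ differ, so $\act(n)\ge\ch(m)$. As $i\to\infty$, $t_n=2^{-i}\varphi(\gamma^iz)\to\sigma(z)$, and \eqref{close} follows.

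Now let $z=\gamma^n\lda$ run along the subsequence. Then $\ch(m)\to\infty$, so $X(z)\to Y(t)$. For a small $\varepsilon>0$ define $\tilde z$ by $\sigma(\tilde z)=\sigma(z)+\varepsilon$. Then $\tilde z/z\to1$ and $X(\tilde z)\to Y(t+\varepsilon)$. By \eqref{rep}, $|(\ln|\Lambda_j'|)'|$ is at most $2$ divided by the distance to the spectrum. Hence, by Theorem \ref{main}, $\Lambda_j'$ varies on $[z,\tilde z]$ by a factor $1+O(\varepsilon)$. Comparing the increments of $\Lambda_j$ and $\Lambda_{j+h}$ on this segment and letting $\varepsilon\to0$, we get
\[
\frac{\|u_j^z\|^2}{\|u_{j+h}^z\|^2}=\frac{\Lambda_j'(z)}{\Lambda'_{j+h}(z)}\to\frac{Y_j'(t)}{Y_{j+h}'(t)}=\cot^2\beta_{j+1}.
\]
By \eqref{restr} and \eqref{iso} the columns of $Q_i(z)$ are unit vectors. The denominators in \eqref{restr} are eventually positive, since $0<\sigma(z)\bmod k<\frac12$. Substituting the limits into \eqref{restr}, we obtain the columns of $T_i(t)$.
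\end{proof}

For a binary word $w$ of length $l$ put $T_w=T_{w_l}(2^{-l})\cdots T_{w_1}(2^{-1})$.

\begin{lemma}\label{dark}
There are $L$ and $\varepsilon_0>0$ such that $2^{-L}\sum_{|w|=L}\|T_w\psi\|\le(1-\varepsilon_0)\|\psi\|$ for all $\psi\in\mathbb R^k$.
\end{lemma}
\begin{proof}
Suppose not. By \eqref{iso}, Jensen's inequality and compactness, there is a unit vector $\psi$ with $\|T_w\psi\|=1$ for all words $w$.

Let $\psi^l=T_{0^l}\psi$, and put $\ell^\epsilon_t(\psi)=\sum_j\psi_j\sin\alpha(j+\epsilon-t)$ for $\epsilon=0,1$, with $0\le j<k$. The addition formula gives $\ell^\epsilon_t(T_0(t)\psi)=\ell^\epsilon_{2t}(\psi)$.

The matrix $T_0(0)$ is non-negative and preserves the strictly positive functional $\ell_0^0+\ell_0^1$. So it is diagonally conjugate to the matrix of a Markov chain. The states $0$ and $k-1$ are absorbing. From any other state the chain can reach $0$ by the moves $j\mapsto\lfloor j/2\rfloor$. Hence the block of $T_0(0)$ with indices $1,\dots,k-2$ has spectral radius less than $1$. Since $T_0(2^{-l})\to T_0(0)$ and $\|\psi^l\|=1$, we get $\psi_j^l\to0$ for $1\le j\le k-2$. Therefore
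\[
\ell_1^0(\psi)^2+\ell_1^1(\psi)^2=\lim_{l\to\infty}\bigl(\ell^0_{2^{-l}}(\psi^l)^2+\ell^1_{2^{-l}}(\psi^l)^2\bigr)=\sin^2\alpha .
\]
For $|w|=d$ we have $T_w=T_{0^d}\operatorname{diag}(\chi_j(w))$, so this identity also holds for the vector $(\chi_j(w)\psi_j)_j$. Averaging over $w$, we find
\[
\sum_j\psi_j^2\bigl(\sin^2\alpha(j-1)+\sin^2\alpha j\bigr)=\sin^2\alpha .
\]
This forces $\psi_j=0$ for $j\ge2$. By \eqref{norm}, $\psi_0\psi_1=0$. Thus $\psi=\pm\mathbf e_0$ or $\psi=\pm\mathbf e_1$.

Each entry of $\psi^d$ is then a product of $d$ matrix entries, and in both cases
\[
|\psi^d_j|=\prod_{i<d}\bigl|\cos\bigl(2^i\alpha(j-\tfrac1k)\bigr)\bigr|=\frac{\sin\alpha}{k\,|\sin\alpha(j-\frac1k)|}.
\]
So $|\psi_0^d|\ge\frac{\sin\alpha}\alpha$, $|\psi_1^d|\ge\frac1k$ and $\sum_{j\ne0}(\psi^d_j)^2\le\frac{\alpha^2}3$. It follows that
\[
\Bigl|\sum_{j<h}\psi^d_{2j}\psi^d_{2j+1}\Bigr|\ge\frac{\sin\alpha}\pi-\frac{\alpha^2}6>0 .
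\]
By \eqref{norm}, $\|\psi^{d+1}\|\ne1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
Let $I\subset(0,\infty)$ be a bounded open interval, and write $\sigma(I)=\int_Id\sigma$.

\emph{Step 1: the spectrum.} The Dirichlet condition on the boundary of $K_n$ changes the resolvent of $H_\omega$ by an operator of rank at most $k$. It splits off an operator with $2^n(\sigma(I)+o(1))$ eigenvalues in $I$. As $\sigma(I)>0$, the spectrum meets every such $I$.

\emph{Step 2: the mean spectral measure.} Let $m^\omega(B)$ be the trace of the spectral projection $\mathbf 1_B(H_\omega)$ compressed to $L_2(K_0)$. Let $f_m$ be the normalized Dirichlet eigenfunctions on $K_M$. For bounded open $B$, the resolvent convergence and Fatou's lemma give
\begin{equation}\label{fatou}
m^\omega(B)\le\liminf_{M\to\infty}\sum_{\gamma^{-M}\lda_m\in B}\|f_m\|^2_{L_2(K_0)}.
\end{equation}
The set $K_n$ is a uniformly chosen one among $2^{M-n}$ cells of $K_M$. Hence
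\begin{equation}\label{mean}
\mathbf E\|f_m\|_{L_2(K_n)}^2=2^{n-M}.
\end{equation}
Taking $n=0$, we get $\mathbf Em^\omega\le d\sigma$. So almost surely $m^\omega$ is concentrated on generic $\lda$.

\emph{Step 3: no eigenvalues.} Let $\lda$ be generic and $H_\omega u=\lda u$. The restriction of $u$ to $K_{n+1}$ belongs to $W(\gamma^{n+1}\lda)$. By Lemma \ref{conv} and \eqref{norm}, both maps $Q_i(\gamma^n\lda)$ have uniformly bounded inverses along a subsequence. Along it,
\[
\|u\|_{L_2(K_{n+1}\setminus K_n)}\ge c\|u\|_{L_2(K_{n+1})}.
\]
Since $u\in L_2$, we get $u=0$. With Step 2, this shows that $m^\omega$ almost surely has no atoms.

\emph{Step 4: singularity.} Put
\[
\kappa_n(\lda)=\|Q_{\omega_1}(\lda)Q_{\omega_2}(\gamma\lda)\cdots Q_{\omega_n}(\gamma^{n-1}\lda)\|.
\]
Let $\lda$ be generic. Apply the product to a fixed vector, one factor at a time. By \eqref{iso} no factor increases the expected norm. By Lemmas \ref{conv} and \ref{dark}, there are infinitely many disjoint blocks of $L$ consecutive factors, each of which multiplies the expected norm by at most $1-\varepsilon_0/2$. Summing over an orthonormal basis, we get $\mathbf E\kappa_n(\lda)\to0$.

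For $l\ge1$ consider the random open set
\[
B_l=\{\lda\in I:\ \gamma^n\lda\text{ is not an eigenvalue of \eqref{problem}},\ \kappa_n(\lda)^2<2^{-l}\}.
\]
Here we choose $n=n(l)$ so large that $\mathbf E|I\setminus B_l|\le2^{-l}$. If $M\ge n$ and $\gamma^{-M}\lda_m\in B_l$, then
\[
\|f_m\|^2_{L_2(K_0)}\le2^{-l}2^{-n}\|f_m\|^2_{L_2(K_n)}.
\]
By \eqref{fatou} and \eqref{mean}, $\mathbf Em^\omega(B_l)\le2^{-l}\sigma(I)$. So almost surely the set $\limsup_lB_l$ has full Lebesgue measure in $I$ and zero measure $m^\omega$.

Thus the spectral measure of every function supported in $K_0$ is almost surely singular continuous. Up to scaling, $K_n$ is the initial cell of the blow-up with the shifted sequence $\omega$, so the same holds for each $K_n$. Functions supported in these sets are dense, and the theorem follows.
\end{proof}

\end{document}
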